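# The Minimax Regret of Robust Forecast Aggregation

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian experts with conditionally independent signals report probabilities for a binary event. An aggregator who sees only the reports competes with the posterior given all the signals.

For two experts, we prove that the minimax regret under squared loss is exactly $(5\sqrt5-11)/8$, and we give a closed-form rule that attains it. This settles the problem left open by Arieli, Babichenko and Smorodinsky (2018).

For $n$ experts, we prove that the minimax regret is
$$\frac14-\frac{2\ln n-\ln\ln n+2+\ln(\pi/256)+o(1)}{n}.$$

Finally, for every $n\ge2$ we construct a single forecast that is minimax, among deterministic rules, for all two-action decision problems at once.

## 1. Introduction

How should a decision maker combine several honest forecasts? Tang and Zhang [TZ] study this question when the aggregator is given the distribution of features and every expert's reporting map. They seek one calibrated aggregate that serves all downstream decisions.

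They present their model as a conservative approach to *robust forecast aggregation*, where the aggregator sees only the reports and minimizes worst-case regret. The value of that problem in its standard, conditionally independent form has remained unknown even for two experts. This paper determines it.

### 1.1 Model

We use the model of Arieli, Babichenko and Smorodinsky [ABS]. An *information structure* consists of an outcome $\omega\in\{0,1\}$ with prior $\mu=\Pr(\omega=1)\in(0,1)$, and signals $S_1,\dots,S_n$ that are independent given $\omega$. Expert $j$ reports $x_j=\Pr(\omega=1\mid S_j)$. The omniscient forecast is $g=\Pr(\omega=1\mid S_1,\dots,S_n)$.

A *rule* is a measurable map $f:[0,1]^n\to[0,1]$ applied to the reports. Its regret on a structure is
$$\operatorname{Reg}(f)=\mathbb E(f-\omega)^2-\mathbb E(g-\omega)^2=\mathbb E(f-g)^2 .$$

Let $R_n=\inf_f\sup\operatorname{Reg}(f)$, where the supremum is over all structures. Let $R_n^{\rm iid}\le R_n$ be the value when the signals are also identically distributed given $\omega$. By Jensen's inequality, randomized rules do not lower either value.

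### 1.2 Best previous results

Put
$$\rho=\frac{5\sqrt5-11}{8}=0.0225424\ldots$$

**Two experts.** [ABS] proved $R_2\ge\rho$ and left the value of $R_2$ open. The successive upper estimates were:

| Source | Upper estimate for $R_2$ |
|---|---|
| Arieli, Babichenko, Smorodinsky (2018) [ABS] | $0.0260$, and $0.0250$ after tuning |
| Guo, Hartline, Huang, Kong, Shah, Yu (2025) [GH+] | $0.0226$ |
| Chen, Peng, Tang (2026) [CPT] | $0.022599$ |

All of these come from numerical evaluation of the worst case, as [CPT] explains. The exact value $\rho$ was known for a different class, in which one expert is more informed than the other in Blackwell's sense [ABS].

**Many experts.** [ABS] proved $R_n^{\rm iid}\ge \frac14-O(\sqrt{\log n/n})$. Thus the advantage over the constant forecast $1/2$ vanishes. To my knowledge, the order of this advantage was not known.

### 1.3 New results

Write $X_j=x_j/(1-x_j)$ for the reported odds. Profiles containing both a $0$ and a $1$ have probability zero, and rules may be defined arbitrarily there.

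**Theorem 1 (two experts).** $R_2=R_2^{\rm iid}=\rho$. With $T=X_1X_2$, the value is attained by the rule
$$\frac{f}{1-f}=\begin{cases}2T,& T\le 1/4,\\ \sqrt T,& 1/4\le T\le 4,\\ T/2,& T\ge4.\end{cases}\tag{1}$$

In words: guess that the prior odds are the geometric mean of the reported odds, clip the guessed prior probability to $[1/3,2/3]$, and apply Bayes' rule.

**Theorem 2 (many experts).** As $n\to\infty$, both $R_n$ and $R_n^{\rm iid}$ equal
$$\frac14-\frac{2\ln n-\ln\ln n+2+\ln(\pi/256)+o(1)}{n}.$$
The explicit rule (8) below attains this expansion.

That rule is a vanishing perturbation of the following one: average the forecasts, double the distance from $1/2$, and truncate to $[0,1]$.

The third result addresses the goal, emphasized in [TZ], of one aggregate for many downstream tasks. In *decision problem* $t\in(0,1)$, acting pays $\omega-t$ and not acting pays $0$. Every two-action problem without a dominant action has this form, up to scaling and adding a function of $\omega$. A deterministic decision rule $d:[0,1]^n\to\{0,1\}$ has regret
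$$\mathbb E[(g-t)_+-(g-t)d].$$
Let $V_n(t)$ be the minimax regret among such rules.

**Theorem 3 (all two-action problems at once).** For every $n\ge2$ there is an increasing bijection $\tau_n:[0,\infty]\to[0,1]$ with the following property. Let
$$f=\tau_n\big((X_1\cdots X_n)^{1/n}\big).$$
Then for every $t\in(0,1)$, the rule "act if and only if $f\ge t$" has worst-case regret exactly $V_n(t)$.

Section 5 gives $\tau_n$ and $V_n$ through one-variable optimizations. All proofs are self-contained and need no computer.

## 2. Preliminaries

Let $P=\mu/(1-\mu)$ and $Q=g/(1-g)$. Bayes' rule and conditional independence give
$$X_1\cdots X_n=P^{\,n-1}Q,\qquad \mathbb E g=\mu. \tag{2}$$

We use a family of i.i.d. structures that generalizes the two-expert example of [ABS]. For $X,w>0$, the structure $I(X,w)$ has prior odds $Xw$. Each expert receives a signal $\circ$ with probability $\min(1,1/w)$ if $\omega=1$, and with probability $\min(1,w)$ if $\omega=0$. Otherwise the expert learns $\omega$.

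On seeing $\circ$, an expert reports odds $X$. The event $U$ that all experts see $\circ$ satisfies
$$\Pr(U,\omega=1)=\frac{Xw\min(1,w^{-n})}{1+Xw},\qquad \Pr(U,\omega=0)=\frac{\min(1,w^{n})}{1+Xw}. \tag{3}$$

## 3. Two experts: proof of Theorem 1

Let $w_0=\sqrt5-2$ and $\phi=(1+\sqrt5)/2$. Comparing coefficients gives
$$4\rho(1+w)^2-w(1-w)^2=(w-w_0)^2(\phi-w).$$
Therefore
$$\frac{w(1-w)^2}{4(1+w)^2}\le\rho\quad\text{for }0\le w\le\phi,\quad\text{with equality at }w_0. \tag{4}$$
We also use $\rho>1/45$.

### 3.1 Lower bound

This bound is due to [ABS]; we include it for completeness. By (3), in both $I(1,w_0)$ and $I(1,1/w_0)$ the profile $(\frac12,\frac12)$ has probability $w_0$. On this profile, $g$ equals $1/(1+w_0)$ in the first structure and $w_0/(1+w_0)$ in the second.

Any forecast is at distance at least $\frac{1-w_0}{2(1+w_0)}$ from one of these two values. By (4), $R_2^{\rm iid}\ge\rho$.

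### 3.2 Upper bound

By (2), $T=PQ$. So once the prior is fixed, the forecast (1) is a continuous function of $g$ alone. It suffices to find an affine majorant of the squared error, as in the concavification method of [AM].

**Lemma 4.** For every $\mu\in(0,1)$ there is an affine function $\ell$ with $\ell(\mu)\le\rho$ and $(f-g)^2\le\ell(g)$ for all $g\in[0,1]$.

Given the lemma, $\operatorname{Reg}(f)\le\mathbb E\,\ell(g)=\ell(\mu)\le\rho$ on every structure. This proves Theorem 1.

*Proof of Lemma 4.* Rule (1) is symmetric under exchanging the two outcomes, so assume $P\ge1$. By continuity, assume $0<g<1$. Write $H=f/(1-f)$.

**Case 1: $P\ge5/4$.** Take $\ell(g)=\rho\,(1-g)/(1-\mu)$. We must show that
$$D:=(f-g)^2\,\frac{1-\mu}{1-g}=\frac{(H-Q)^2}{(1+H)^2(1+P)(1+Q)}\le\rho .$$

*(a) $1/4\le T\le4$.* Here $H^2=PQ$. Put $w=H/P$, so that $Q=Hw$ and $w\le 8/5<\phi$. We have $(1+H)^2\ge4H$ and
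$$(1+P)(1+Q)=H\Big(H+\frac1H+w+\frac1w\Big)\ge H\,\frac{(1+w)^2}{w}.$$
Hence $D\le \frac{w(1-w)^2}{4(1+w)^2}\le\rho$ by (4).

*(b) $T\le1/4$.* Here $H\le1/2$ and $Q=H/(2P)$. Using $1+Q\ge1$ and $H/(1+H)\le1/3$,
$$D\le\frac19\cdot\frac{(2P-1)^2}{4P^2(1+P)}\le\frac1{45}.$$
The last step holds because
$$4P^2(1+P)-5(2P-1)^2=4P(P-2)^2+(4P-5)\ge0 .$$

*(c) $T\ge4$.* Here $H\ge2$ and $Q=2H/P$, so
$$D=\Big(\frac H{1+H}\Big)^2\frac{(P-2)^2}{P(1+P)(P+2H)} .$$

If $5/4\le P\le2$, then $\frac{(P-2)^2}{P(1+P)}\le\frac15$ and $(1+1/H)^2(P+2H)\ge P+2H+4\ge9$. Thus $D\le1/45$.

If $P>2$, put $y=P-2$. Then $P(1+P)\ge y^2+5y$, and Cauchy–Schwarz gives
$$\frac{P(1+P)(P+2H)}{(P-2)^2}\ge\Big(1+\frac5y\Big)(2+2H+y)\ge\big(\sqrt{2+2H}+\sqrt5\big)^2 .$$
Next,
$$2(H+1)^3-5(2H-1)^2=2H\big(H-\tfrac72\big)^2+\tfrac32(H-2)\ge0 .$$
So $\sqrt{2+2H}\ge\sqrt5\,\frac{2H-1}{H+1}$, and hence $\sqrt{2+2H}+\sqrt5\ge3\sqrt5\,\frac H{1+H}$. Again $D\le1/45$.

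**Case 2: $1\le P\le5/4$.** Now $\mu\in[\frac12,\frac59]$. Take
$$\ell(g)=\frac1{45}+\frac2{135}(\mu-g).$$
This function is decreasing and positive on $[0,1]$. Since $\ell(1)>0$, the ratio $\ell(g)/(1-g)$ is increasing.

Put $e=f-g$. The breakpoints $T=1/4$ and $T=4$ correspond to
$$g_-=\frac1{1+4P}\in\Big[\frac16,\frac15\Big],\qquad g_+=\frac4{4+P}\in\Big[\frac{16}{21},\frac45\Big].$$
At $g=g_-,\ \mu,\ g_+$, the forecast $f$ equals $\frac13,\ \mu,\ \frac23$ respectively.

*Step 1: $e^2/\ell$ is maximized at $g_-$ or $g_+$.* Primes denote derivatives with respect to $\ln Q$. We have $g'=g(1-g)$. Also $f'=\frac12f(1-f)\le\frac18$ on $(g_-,g_+)$, and $f'=f(1-f)$ outside $[g_-,g_+]$.

- On $(0,g_-)$ we have $g<f\le\frac13$. So $e>0$ and $e'>0$, and $e^2$ increases.

- On $(g_-,\mu)$ we have $g\in[\frac16,\frac59]$, so $e'\le\frac18-\frac5{36}<0$. Hence $0<e\le e(g_-)\le\frac16$. The logarithmic derivative of $e^2/(1-g)$ is $(2e'+ge)/e$, and
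$$2e'+ge\le\tfrac14-2g(1-g)+\tfrac g6=2\big(g-\tfrac16\big)\big(g-\tfrac34\big)\le0 .$$
So $e^2/(1-g)$ decreases.

- On $(\mu,g_+)$ we have $e'\le\frac18-\frac4{25}<0$. Since $e(\mu)=0$, the square $e^2$ increases.

- On $(g_+,1)$ we have $e=(1-2/P)f(1-g)$. The logarithmic derivative of $e^2/(1-g)$ is $2(1-f)-g\le\frac23-g<0$. So $e^2/(1-g)$ decreases.

Recall that $\ell$ decreases and $\ell/(1-g)$ increases. Thus $e^2/\ell$ increases on the first and third intervals and decreases on the second and fourth. This proves Step 1.

*Step 2: $e^2\le\ell$ at both breakpoints.* At $g_+$ we have $|e|\le\frac2{15}$ and $g_+-\mu\le\frac3{10}$. Therefore
$$\ell(g_+)\ge\tfrac1{45}-\tfrac1{225}=\big(\tfrac2{15}\big)^2\ge e^2 .$$

At $g_-$ we have $e=\frac{2(2P-1)}{3(1+4P)}\in(0,\frac16]$ and
$$\mu-g_-=\frac{3(2P+1)}{2(1+P)}\,e\ge\frac94\,e .$$
Therefore
$$\ell(g_-)-e^2\ge\tfrac1{45}+\tfrac e{30}-e^2=\big(\tfrac16-e\big)\big(e+\tfrac2{15}\big)\ge0 .\qquad\blacksquare$$

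**Remark.** Inserting a guessed prior into Bayes' rule is an idea of [ABS], and [CPT] studies rules whose odds are a fixed power of $T$. The clipping in (1) cannot be dropped. Let $\mu=1/4$, let expert 2 be uninformed, and let expert 1 report $0.8$ or $0.03$ with probabilities $2/7$ and $5/7$. The unclipped rule $H=\sqrt T$ then has regret about $0.02269>\rho$.

## 4. Many experts: proof of Theorem 2

We rescale to $[-1,1]$:
$$W=2\omega-1,\qquad p=\mathbb EW,\qquad a_j=2x_j-1=\mathbb E[W\mid S_j],\qquad F=2f-1 .$$
Define the aggregator's *gain* and the omniscient error by
$$\Gamma(F)=1-\mathbb E(F-W)^2=\mathbb E[2FW-F^2],\qquad \mathcal M=4\,\mathbb E(g-\omega)^2 .$$
Then
$$1-4\operatorname{Reg}(f)=\Gamma(F)+\mathcal M. \tag{5}$$
Throughout this section $L=\ln n$, $n$ is large, and all implied constants are absolute.

### 4.1 A formula for the omniscient error

Let $q_j^\pm$ be the densities of $S_j$ given $W=\pm1$, with respect to a common measure. Put
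$$\chi_j(t)=\int (q_j^+)^{(1+it)/2}(q_j^-)^{(1-it)/2},$$
where the integrand is $0$ if either density vanishes. By Cauchy–Schwarz, $|\chi_j|\le1$.

Let $\alpha=\mu\prod_j q_j^+$ and $\beta=(1-\mu)\prod_j q_j^-$. Then
$$\mathcal M=\int\frac{4\alpha\beta}{\alpha+\beta}=\int2\sqrt{\alpha\beta}\,\operatorname{sech}\Big(\frac12\ln\frac\alpha\beta\Big).$$
The hyperbolic secant density $\sigma(t)=\frac12\operatorname{sech}(\pi t/2)$ has mean $0$, variance $1$ and characteristic function $\operatorname{sech}$. With $\theta=\operatorname{artanh}p$, Fubini's theorem gives
$$\mathcal M=\int_{\mathbb R}\sigma(t)\,\frac{e^{it\theta}}{\cosh\theta}\prod_j\chi_j(t)\,dt. \tag{6}$$

In particular, let $W$ be uniform, with one observation of law $N(vW,v)$. Its signal-to-noise ratio is $v$, and $\chi(t)=e^{-v(1+t^2)/2}$. So the minimum mean squared error in estimating $W$ is
$$M(v)=\int_{\mathbb R}\sigma(t)\,e^{-v(1+t^2)/2}\,dt .$$
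This function is decreasing and convex, with $M(0)=1$ and $M'(0)=-1$. Hence $M(v)\ge1-v$. Substituting $t=z/\sqrt v$ shows that $M(v)\sim\sqrt{\pi/(2v)}\,e^{-v/2}$ as $v\to\infty$.

Put $v^*=2L-\ln L+\ln(\pi/256)$. For any sequence $\lambda_n\to1$, the convex functions $y\mapsto4y+n\lambda_nM(v^*+y)$ converge pointwise to $4y+8e^{-y/2}$. The limit has its unique minimum $8$ at $y=0$. By convexity the minima converge, so
$$\min_{v\ge0}\Big\{\frac{4v}n+\lambda_nM(v)\Big\}=\frac{4\,(v^*+2+o(1))}{n}. \tag{7}$$
It remains to show that $1-4R_n$ and $1-4R_n^{\rm iid}$ both equal the right side of (7).

### 4.2 Lower bound on the regret

Fix $v>0$ and put $\kappa=v/(n+1)$. Let $W$ be uniform. Given $W$, let $Y_0,Y_1,\dots,Y_n$ be i.i.d. with law $N(\kappa W,\kappa)$.

Conditioning on $Y_0$ gives an i.i.d. structure with $p=\tanh Y_0$ and signals $Y_1,\dots,Y_n$. We average the regret over $Y_0$. The omniscient forecaster uses all $n+1$ observations, so its average error is $M(v)$.

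The aggregator sees only $\operatorname{artanh}a_j=Y_0+Y_j$ for $1\le j\le n$. Given $W$, this vector is Gaussian with mean $2\kappa W\mathbf 1$ and covariance $\kappa(I+\mathbf 1\mathbf 1^\top)$. Its coordinate average is sufficient for $W$ and has signal-to-noise ratio $4\kappa n/(n+1)\le4v/n$. Thus every rule has average error at least $M(4v/n)\ge1-4v/n$.

It follows that
$$1-4R_n^{\rm iid}\le \frac{4v}{n}+M(v)\qquad\text{for every }v>0.$$
By (7), this is the required lower bound on $R_n^{\rm iid}$, and hence on $R_n$.

### 4.3 Upper bound on the regret

Let $[z]_r$ denote the point of $[-r,r]$ nearest to $z$. Put
$$\varepsilon=L^{-2},\qquad c=2-\varepsilon,\qquad K=L^{10},\qquad \eta=L^{-15}.$$
The rule is
$$F=[\,c\bar a+b\,]_1,\qquad \bar a=\frac1n\sum_j a_j,\qquad b=[b_0]_\eta,\qquad b_0=\frac Kn\sum_ja_j^3. \tag{8}$$
The small cubic term earns extra gain unless the experts' total evidence is nearly Gaussian. In the nearly Gaussian case we can evaluate (6).

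The outer truncation only increases the gain, so we analyze $F=c\bar a+b$. Fix any structure and write
$$d_j=a_j-p,\qquad v_j=\mathbb Ed_j^2,\qquad v=\sum_jv_j,\qquad u=\sum_j\mathbb Ed_j^4,$$
$$s=\frac1n\sum_j\mathbb Ea_j^2=p^2+\frac vn .$$

**Step 1: a bound valid for every structure.** Since $\mathbb E[W\bar a]=s$, expanding the gain gives
$$\Gamma(F)=c\varepsilon s+c^2(s-\mathbb E\bar a^2)+2\operatorname{Cov}(W,b)+2\,\mathbb E[b(p-c\bar a)]-\mathbb Eb^2 .$$
We have $\mathbb E\bar a^2\le s$, so $\|p-c\bar a\|_2\le3\sqrt s$. Also $\mathbb Eb^2\le\eta\,\mathbb E|b_0|\le\eta Ks=L^{-5}s$. By Cauchy–Schwarz, the last two terms sum to at least $-7L^{-5/2}s$. For large $n$, therefore,
$$\Gamma(F)\ge\varepsilon s+c^2(s-\mathbb E\bar a^2)+2\operatorname{Cov}(W,b). \tag{9}$$

All three terms in (9) are nonnegative. For the third, note that given $W=\pm1$, the law of $a_j$ has density $(1\pm a)/(1\pm p)$ with respect to its unconditional law. So each $a_j$ is stochastically larger given $W=1$ than given $W=-1$. The $a_j$ are conditionally independent and $b$ is nondecreasing in each of them. Hence $\operatorname{Cov}(W,b)\ge0$.

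The right side of (7) is asymptotic to $8L/n$. So by (5) we are done if $\Gamma(F)>9L/n$. From now on assume $\Gamma(F)\le9L/n$. Then (9) gives
$$p^2\le s\le9L^3/n. \tag{10}$$
In particular $|p|\le\frac12$, and each value of $W$ has probability at least $\frac14$.

**Step 2: small gain forces small fourth moments.** Since $\operatorname{Cov}(a_j,W)=v_j$ and $W$ is binary,
$$\mathbb E[a_j\mid W]=p+v_j\,\frac{W-p}{1-p^2}.$$
Conditional independence now gives $\operatorname{Var}\bar a\le s/n+\frac43s^2$. Hence
$$s-\mathbb E\bar a^2=\frac vn-\operatorname{Var}\bar a=\frac vn-O(L^6/n^2).$$

Next, $a^2+ap+p^2\ge(a-p)^2/4$ for all real $a$ and $p$. Thus
$$\operatorname{Cov}(W,a_j^3)=\mathbb E[d_j(a_j^3-p^3)]\ge\tfrac14\,\mathbb Ed_j^4,$$
and so $\operatorname{Cov}(W,b_0)\ge Ku/(4n)$.

To pass from $b_0$ to $b$, let $Z=\frac1n\sum_j a_j^2$. Then $\mathbb EZ=s$, $\mathbb E[Z\mid W]\le4s$, and $\mathbb E\operatorname{Var}(Z\mid W)\le s/n$. So $\mathbb EZ^2\le s/n+4s^2$. Since $|b-b_0|\le b_0^2/\eta\le K^2Z^2/\eta$, we get
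$$|\operatorname{Cov}(W,b-b_0)|\le2\,\mathbb E|b-b_0|=O(L^{41}/n^2).$$

Substituting into (9),
$$\Gamma(F)\ge\frac{c^2v}{n}+\frac{Ku}{2n}-O(L^{41}/n^2).$$
Together with $\Gamma(F)\le9L/n$, this yields
$$v\le3L,\qquad u=O(L^{-9}),\qquad \Gamma(F)\ge\frac{4v}n-O\Big(\frac1{nL}\Big). \tag{11}$$

**Step 3: the omniscient error is nearly Gaussian.** We have $\chi_j(t)=\mathbb E\,k_t(a_j)$, where
$$k_t(a)=\Big(\frac{1+a}{1+p}\Big)^{(1+it)/2}\Big(\frac{1-a}{1-p}\Big)^{(1-it)/2}.$$
Here $k_t(p)=1$ and $k_t''(p)=-(1+t^2)/(1-p^2)^2$.

The second-order Taylor remainder of $k_t$ at $p$ is $O((1+|t|)^3|a-p|^3)$ on all of $[-1,1]$. For $|a-p|\le\frac14$ this follows by bounding the third derivative on $[-\frac34,\frac34]$. For $|a-p|>\frac14$ it holds because $k_t$ and its Taylor polynomial are both $O((1+|t|)^2)$.

Let $|t|\le2L$ and put $z_j=\frac{(1+t^2)v_j}{2(1-p^2)^2}$. Since $v_j^2\le\mathbb Ed_j^4\le u$, we have $\max_j z_j=o(1)$. Using $\mathbb Ed_j=0$,
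$$\chi_j(t)=1-z_j+O(L^3\,\mathbb E|d_j|^3)=e^{-z_j}(1+\delta_j),\qquad \delta_j=O(L^3\,\mathbb E|d_j|^3+L^4v_j^2).$$
By Cauchy–Schwarz and (11),
$$\sum_j|\delta_j|=O(L^3\sqrt{uv}+L^4u)=O(1/L).$$

Moreover $\sum_j z_j=v(1+t^2)/2+O(L^3p^2)$ and $e^{it\theta}/\cosh\theta=1+O(L|p|)$. By (10), uniformly for $|t|\le2L$,
$$\frac{e^{it\theta}}{\cosh\theta}\prod_j\chi_j(t)=e^{-v(1+t^2)/2}\,\big(1+O(1/L)\big).$$
The range $|t|>2L$ contributes $O(e^{-\pi L})=O(n^{-3})$ both to (6) and to $M(v)$. Since the integrand of $M(v)$ is positive,
$$\mathcal M\ge\big(1-O(1/L)\big)M(v)-O(n^{-3}). \tag{12}$$

**Conclusion.** By (5), (11), (12) and (7), uniformly over structures,
$$1-4\operatorname{Reg}(f)\ge\frac{4v}n+\big(1-O(1/L)\big)M(v)-o(1/n)\ge\frac{4\,(v^*+2-o(1))}{n}.$$
This matches Section 4.2 and proves Theorem 2. $\blacksquare$

**Remark (finite signal spaces).** The theorem also holds if signal spaces must be finite. In Section 4.2, round each $x_j$ without bias to a neighboring multiple $x_j'$ of $1/N$. Consider the i.i.d. structure whose signals $(x_j,x'_j)$ have this marginal law and posterior $x_j'$.

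The pair $(x_j,\omega)$ keeps its law, and the finite-valued $x_j'$ is sufficient for the signal. So the omniscient error does not increase. For each prior, the signal laws given $\omega$ are within total variation $O_\mu(1/N)$ of those obtained by rounding independently of $\omega$. Such independent rounding cannot help the aggregator. Letting $N\to\infty$, with dominated convergence over $Y_0$, recovers the lower bound.

## 5. All two-action problems: proof of Theorem 3

For $t\in[0,1]$ and $X,w>0$, define
$$\Delta(t,X,w)=\frac{(1-t)Xw\min(1,w^{-n})-t\min(1,w^n)}{1+Xw},$$
$$A(t,X)=\sup_{w>0}\Delta(t,X,w),\qquad B(t,X)=\sup_{w>0}\big(-\Delta(t,X,w)\big).$$
By (3), $\Delta=\mathbb E[(g-t)\mathbf 1_U]$ in the structure $I(X,w)$.

**Definition of $\tau_n$.** The function $\Delta$ is strictly increasing in $X$ and strictly decreasing in $t$. It tends to $0$ as $w\to0$ or $w\to\infty$, locally uniformly in $(t,X)$. So $A$ and $B$ are continuous.

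For $0<t<1$ and $n\ge2$, $\Delta$ is positive for small $w$ and negative for large $w$, so both suprema are attained. On this range $A-B$ is therefore strictly increasing in $X$ and strictly decreasing in $t$.

For fixed $X$, the difference $A-B$ is positive at $t=0$ and negative at $t=1$. For fixed $t\in(0,1)$, it is negative for small $X$ and positive for large $X$. The latter follows from $A\le X$, $B\le1/X$ and $\Delta(t,X,1)=\frac X{1+X}-t$.

Hence the equation
$$A(t,X)=B(t,X)$$
defines an increasing bijection $t=\tau_n(X)$ from $(0,\infty)$ onto $(0,1)$. Set $\tau_n(0)=0$ and $\tau_n(\infty)=1$.

Now fix $t\in(0,1)$ and put $X=\tau_n^{-1}(t)$. We show that
$$V_n(t)=A(t,X)=B(t,X),$$
and that the rule in Theorem 3 attains this value.

**Lower bound.** Consider any deterministic rule at the profile where all reported odds equal $X$. If it does not act there, its regret on $I(X,w)$ is at least $\Delta(t,X,w)$, for every $w$. If it acts, its regret is at least $-\Delta(t,X,w)$. So its worst-case regret is at least $A(t,X)=B(t,X)$.

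**Upper bound.** Take any structure. Let $\mathbb P_1,\mathbb P_0$ be the laws of the signal profile given $\omega=1,0$, and let $\Lambda=Q/P$ be their likelihood ratio. Put
$$w=P/X,\qquad \lambda=w^{-n},\qquad \lambda^*=\frac{t(1-\mu)}{(1-t)\mu}.$$
By (2), our rule acts exactly when $\Lambda\ge\lambda$. An omniscient decision maker acts when $\Lambda\ge\lambda^*$.

If $\lambda\ge\lambda^*$, the two differ on $E=\{\lambda^*\le\Lambda<\lambda\}$. We have $\mathbb P_0(E)\ge\mathbb P_1(E)/\lambda$, and hence $\mathbb P_1(E)\le\min(1,\lambda)$. The regret is
$$(1-t)\mu\,\mathbb P_1(E)-t(1-\mu)\mathbb P_0(E)\le\min(1,\lambda)\Big[(1-t)\mu-\frac{t(1-\mu)}\lambda\Big]=\Delta(t,X,w)\le A(t,X).$$

If $\lambda<\lambda^*$, they differ on $E=\{\lambda\le\Lambda<\lambda^*\}$. We have $\mathbb P_1(E)\ge\lambda\mathbb P_0(E)$, and hence $\mathbb P_0(E)\le\min(1,1/\lambda)$. The regret is
$$t(1-\mu)\mathbb P_0(E)-(1-t)\mu\,\mathbb P_1(E)\le\min(1,1/\lambda)\big[t(1-\mu)-(1-t)\mu\lambda\big]=-\Delta(t,X,w)\le B(t,X).$$
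This proves Theorem 3. $\blacksquare$

For example, $\tau_n(1)=\frac12$ by symmetry. So for any number of experts, following the sign of the sum of the reported log-odds is a minimax deterministic way to guess the outcome. For two experts,
$$V_2(\tfrac12)=\max_{0<w\le1}\frac{w(1-w)}{2(1+w)}=\frac{3-2\sqrt2}{2}.$$

## 6. What remains open

We have not determined $R_n$ exactly for any fixed $n\ge3$, nor the value of the unknown-state-space variant of [CPT]. Theorem 3 does not address randomized decisions. Finally, our rules minimize regret without the calibration requirement of [TZ], and the cost of adding that requirement is open.
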